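\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\nr}[2]{\|#1\|_{#2}}
\newcommand{\nw}[2]{\|#1\|_{[#2]}}

\title{Small mass asymptotics for the two-dimensional\\ Keller-Segel model without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanchet, Dolbeault, Escobedo and Fern\'andez showed that solutions with small mass of the parabolic-elliptic Keller-Segel system in the plane converge exponentially fast, in self-similar variables and in a weighted $L^2$ norm, to the stationary state. We give a short proof of their theorem, including existence and uniqueness, based on Duhamel's formula and the Cauchy-Schwarz inequality. The spectral gap and the weighted energy estimates are replaced by one observation: after multiplication by a small power of time, the self-similar solution is a supersolution of the heat equation. The mass threshold and the rate are explicit.
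\end{abstract}

\section{Introduction and main results}

We consider the parabolic-elliptic Keller-Segel system on $\R^2$, written as the single equation
\begin{equation}\label{KS}
\partial_tu=\Delta u-\nabla\cdot F[u]\,,\qquad F[u]:=u\,(K*u)\,,\qquad K(x):=-\frac{x}{2\pi|x|^2}\,.
\end{equation}
Here $K*u$ is the gradient of the concentration $-\frac1{2\pi}\log|\cdot|*u$ of the chemo-attractant. The initial datum $u(0)=n_0$ satisfies
\begin{equation}\label{data}
n_0\ge0\,,\qquad 0<M:=\int_{\R^2}n_0\,dx<8\pi\,.
\end{equation}
With $R(t)=\sqrt{1+2t}$, the change of variables $u(t,x)=R^{-2}\,n(\log R,x/R)$ turns \eqref{KS} into
\begin{equation}\label{RKS}
\partial_tn=\Delta n-\nabla\cdot\big(n\,(\nabla c-x)\big)\,,\qquad\nabla c=K*n\,,\qquad n(0)=n_0\,.
\end{equation}
For each $M\in(0,8\pi)$, the stationary problem
\begin{equation}\label{stat}
n_\infty=M\,\frac{e^{c_\infty-|x|^2/2}}{\int_{\R^2}e^{c_\infty-|x|^2/2}\,dx}\,,\qquad c_\infty=-\frac1{2\pi}\log|\cdot|*n_\infty
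\end{equation}
has a unique solution, which is smooth and radial \cite{BKLN,BDP}. This defines the limit, and it is the only result on the Keller-Segel system that we take for granted.

Convergence of $n(t)$ to $n_\infty$ in $L^1$ goes back to \cite{BDP}. For small $M$, Blanchet, Dolbeault, Escobedo and Fern\'andez \cite{BDEF} obtained an exponential rate in $L^2(n_\infty^{-1}dx)$. Their proof combines an $L^\infty$ bound, weighted $L^2$ and $H^1$ bounds, a Poincar\'e inequality for $n_\infty$ and an energy estimate. Later work covers all $M<8\pi$. Calvez and Carrillo \cite{CC} treat radial solutions in the Wasserstein distance. Campos and Dolbeault \cite{CD} get the optimal rate in $L^2(n_\infty^{-1}dx)$ under an additional condition on the rearrangement of $n_0$, by symmetrization and a spectral analysis of the linearised operator. Ega\~na and Mischler \cite{EM} build on that analysis to get the optimal rate in $L^{4/3}$. See \cite{BC} for a recent overview.

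Our purpose is to prove the theorem of \cite{BDEF} by elementary means, in the following form. The equations are understood in the sense of distributions, and no sign is imposed on solutions.

\begin{theorem}\label{Main}
Let $M<M^*:=1/32$ and $\delta:=1-17M$. If $n_0\in L^2(n_\infty^{-1}dx)$ satisfies \eqref{data}, then \eqref{RKS} has exactly one solution $n\in C^0([0,\infty),L^1(\R^2))$ which is bounded on $(\tau,\infty)\times\R^2$ for every $\tau>0$. This solution is nonnegative, has mass $M$, and satisfies
\[
\int_{\R^2}|n(t)-n_\infty|^2\,\frac{dx}{n_\infty}\le C\,e^{-2\delta t}\int_{\R^2}|n_0-n_\infty|^2\,\frac{dx}{n_\infty}\qquad\forall\,t>0\,,
\]
where $C$ depends only on $M$.
\end{theorem}

Since $\delta>0$ and $\delta\to1$ as $M\to0$, this contains \cite[Theorem~1]{BDEF}. That theorem is stated with $e^{-\delta t}$, although its proof also leads to the exponent $2\delta$.

\begin{remark}
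The proof is carried out in the original variables and has two parts.
\begin{itemize}
\item[1.] In Section~\ref{Sec:Decay}, the solution is constructed by a contraction in $L^1$. The scheme is the classical one of Kato \cite{Kato}, used for this equation by Biler \cite{Biler}, and restarting at a positive time to get uniqueness is an idea of Brezis \cite{Brezis}. Lemma~\ref{Lem:sup} is a variant of the method of the trap of \cite{BDEF}, in which a choice of time step replaces the continuity argument. The conclusions of this section are known for larger masses, see \cite{Wei,EFS}, but we do not use this.
\item[2.] In Sections~\ref{Sec:Weight} and~\ref{Sec:Proof}, we repeat the contraction estimate in a weighted $L^2$ norm and read off the rate from the iteration. Comparison with a self-similar solution through Duhamel's formula is familiar in unweighted norms, see \cite{GK} for the vorticity equation and \cite[Section~3]{CD}. What makes it work with the exact weight $n_\infty^{-1}$ is Lemma~\ref{Lem:super}, which to our knowledge has not been used for this purpose. In Lemma~\ref{Lem:CS}, (i) is a dual form of the reverse Poincar\'e inequality for the heat semigroup \cite{BGL}, and (ii) is Schur's test.
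\end{itemize}
We need no spectral gap, weighted Sobolev space, Hardy-Littlewood-Sobolev inequality or bifurcation diagram.
\end{remark}

\section{Decay of $u(t)$ in $L^\infty(\R^2)$, existence and uniqueness}\label{Sec:Decay}

From now on $M<1/32$, $m:=2M$, and $\nr\cdot p$ is the norm of $L^p(\R^2)$. In the original variables, the solutions considered in Theorem~\ref{Main} are those $u\in C^0([0,\infty),L^1)$ for which $\sup_{t>t_0}t\,\nr{u(t)}\infty$ is finite for every $t_0>0$. We simply call them \emph{solutions}.

The heat kernel $G_t(x)=(4\pi t)^{-1}e^{-|x|^2/(4t)}$ satisfies
\begin{equation}\label{heat}
\nr{\nabla G_t}1^2\le\int_{\R^2}\frac{|\nabla G_t|^2}{G_t}\,dx=\frac1t\,.
\end{equation}
For a vector field $H$ we write $\nabla G_t*H=\sum_i\partial_iG_t*H_i$. Splitting the kernel $K$ at $|x|=r$ and optimizing in $r$, we get
\begin{equation}\label{field}
N(g):=\big\|\,|K|*|g|\,\big\|_\infty\le\inf_{r>0}\Big(r\,\nr g\infty+\frac{\nr g1}{2\pi r}\Big)\le\sqrt{\nr g1\,\nr g\infty}\,.
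\end{equation}

\begin{lemma}\label{Lem:sup}
Let $A\ge m$. Assume that $\nr{u(t)}1\le m$, $\nr{z(t)}1\le m$ and $t\,\nr{u(t)}\infty\le A$ for all $t>0$, and that
\begin{equation}\label{Duh}
z(t)=G_{t-t_0}*z(t_0)-\int_{t_0}^t\nabla G_{t-s}*F[u(s)]\,ds\qquad\text{whenever }0<t_0<t\,.
\end{equation}
Then $t\,\nr{z(t)}\infty\le A/2$ for all $t>0$.
\end{lemma}

\begin{proof}
Take $t_0=t-h$ with $h=mt/(2A)\le t/2$. For $s\in[t_0,t]$ we have $\nr{u(s)}\infty\le2A/t$, so that $\nr{F[u(s)]}\infty\le\sqrt m\,(2A/t)^{3/2}$ by \eqref{field}. Hence, by \eqref{heat},
\[
\nr{z(t)}\infty\le\frac m{4\pi h}+2\sqrt{hm}\,\Big(\frac{2A}t\Big)^{3/2}=\Big(\frac1{2\pi}+8M\Big)\frac At\le\frac A{2t}\,.\qedhere
\]
\end{proof}

Let $X$ be the set of all $u\in C^0((0,\infty),L^1)$ such that $\nr{u(t)}1\le m$ and $t\,\nr{u(t)}\infty\le m$ for all $t>0$. It is complete for the distance $\sup_{t>0}\nr{u(t)-\tilde u(t)}1$. For $u\in X$ we have $N(u(s))\le m/\sqrt s$, and we define
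\[
\Phi u(t):=G_t*n_0-\int_0^t\nabla G_{t-s}*F[u(s)]\,ds\,.
\]

\begin{proposition}\label{Prop:WP}
Let $n_0\in L^2(\R^2)$ satisfy \eqref{data}. Then $\Phi$ is a contraction of $X$, and its fixed point $u$ is the only solution of \eqref{KS} with datum $n_0$. Moreover $u\ge0$, $\int u(t)\,dx=M$ and $\nr{u(t)}\infty\le M/t$ for all $t>0$.
\end{proposition}

\begin{proof}
\emph{Existence.} For $u,\tilde u\in X$, the identity
\begin{equation}\label{split}
F[u]-F[\tilde u]=(u-\tilde u)\,(K*u)+\tilde u\,\big(K*(u-\tilde u)\big)
\end{equation}
and Fubini's theorem give, at time $s$,
\[
\nr{F[u]-F[\tilde u]}1\le\big(N(u)+N(\tilde u)\big)\,\nr{u-\tilde u}1\le\frac{2m}{\sqrt s}\,\nr{u-\tilde u}1\,.
\]
Since $\int_0^t(s(t-s))^{-1/2}ds=\pi$ and $2\pi m\le1/2$, it follows that
\begin{equation}\label{contr}
\nr{\Phi u(t)-\Phi\tilde u(t)}1\le\frac12\,\sup_{0<s\le t}\nr{u(s)-\tilde u(s)}1\,.
\end{equation}
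The choice $\tilde u=0$ gives $\nr{\Phi u(t)}1\le M+m/2=m$. By the semigroup property, $z=\Phi u$ satisfies \eqref{Duh}. It is therefore continuous in $L^1$ for $t>0$, and Lemma~\ref{Lem:sup} with $A=m$ shows that $\Phi u\in X$. Thus $\Phi$ has a unique fixed point $u\in X$, which satisfies \eqref{KS} for $t>0$.

To check the initial condition, let $g(t)=G_t*n_0$, so that $g\in X$. From $\nr{g(s)}\infty\le s^{-1/2}\nr{n_0}2$ and \eqref{field} we get $\nr{F[g(s)]}1=O(s^{-1/4})$. Then \eqref{contr} gives $\sup_{s\le t}\nr{u-g}1\le2\sup_{s\le t}\nr{\Phi g-g}1=O(t^{1/4})$. Hence $u(t)\to n_0$ in $L^1$ as $t\to0$, and $u$ is a solution.

\smallskip
\emph{Bounds and uniqueness.} Now let $u$ be any solution. On each interval $[t_0,T]\subset(0,\infty)$, the drift $b=K*u$ is bounded and $u$ is bounded in $L^1\cap L^\infty$. By the linear theory of the heat equation, \eqref{Duh} holds with $z=u$, so that $\int u(t)\,dx=M$, and we have $u\in L^2(t_0,T;H^1)$ and $\partial_tu\in L^2(t_0,T;H^{-1})$. The $L^1$ norm does not increase, by the usual argument: with $\beta(u)=\sqrt{u^2+\varepsilon^2}-\varepsilon$,
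\[
\frac d{dt}\int_{\R^2}\beta(u)\,dx=\int_{\R^2}\beta''(u)\,\big(u\,b\cdot\nabla u-|\nabla u|^2\big)\,dx\le\frac14\,\nr b\infty^2\int_{\R^2}u^2\beta''(u)\,dx\,,
\]
and $u^2\beta''(u)\le|u|$ tends to $0$ pointwise as $\varepsilon\to0$. Letting $t_0\to0$, we find $\nr{u(t)}1\le M=\int u(t)\,dx$, so that $u\ge0$.

Fix $t_1>0$. The number $S=\sup_{t>0}t\,\nr{u(t_1+t)}\infty$ is finite. Lemma~\ref{Lem:sup}, with $u(t_1+\cdot)$ in the role of both functions, gives $S\le\frac12\max\{S,m\}$, that is, $S\le M$. As $t_1$ is arbitrary, $\nr{u(t)}\infty\le M/t$. In particular $u\in X$, and letting $t_0\to0$ in \eqref{Duh} shows that $u=\Phi u$.
\end{proof}

\section{Weighted $L^2$ estimates along the self-similar solution}\label{Sec:Weight}

Because $n_\infty$ is radial, integrating $-\Delta c_\infty=n_\infty$ over a disc gives
\begin{equation}\label{Newton}
0\le-\,x\cdot\nabla c_\infty(x)=\frac1{2\pi}\int_{|y|<|x|}n_\infty\,dy\le\frac M{2\pi}\,.
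\end{equation}
Thus $c_\infty$ is radially nonincreasing and $n_\infty\le n_\infty(0)\,e^{-|x|^2/2}$. The function
\[
U(t,x):=R(t)^{-2}\,n_\infty\big(x/R(t)\big)
\]
is a solution of \eqref{KS} with datum $n_\infty$. By Proposition~\ref{Prop:WP}, $U\in X$ and $t\,\nr{U(t)}\infty\le M$. Letting $t\to\infty$ and using \eqref{field}, we obtain
\begin{equation}\label{small}
\nr{n_\infty}\infty\le2M\,,\qquad\nr{\nabla c_\infty}\infty^2\le2M^2\,.
\end{equation}

\begin{lemma}\label{Lem:super}
For $0\le s<t$ we have $G_{t-s}*U(s)\le\big(R(t)/R(s)\big)^{2M}\,U(t)$.
\end{lemma}

\begin{proof}
Let $\xi=x/R$. By \eqref{stat}, $\nabla n_\infty=(\nabla c_\infty-\xi)\,n_\infty$ at the point $\xi$. With \eqref{Newton} and \eqref{small}, this gives
\[
\partial_tU-\Delta U=-\nabla\cdot F[U]=\frac U{R^2}\,\Big(n_\infty(\xi)+\xi\cdot\nabla c_\infty(\xi)-|\nabla c_\infty(\xi)|^2\Big)\ge-\frac{2M}{R^2}\,U\,.
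\]
Since $R'/R=R^{-2}$, the bounded function $R^{2M}U$ is a supersolution of the heat equation, and the comparison principle applies.
\end{proof}

For scalar or vector valued functions, we use the time-dependent norm
\[
\nw wt^2:=\int_{\R^2}\frac{|w|^2}{U(t)}\,dx\,.
\]

\begin{lemma}\label{Lem:CS}
There is a constant $C_0$, depending only on $M$, such that for $0\le s<t$,
\begin{itemize}
\item[\rm(i)] $\nw{\nabla G_{t-s}*H}t\le(t-s)^{-1/2}\,\big(R(t)/R(s)\big)^M\,\nw Hs$\,,
\item[\rm(ii)] $\nw{U(s)\,(K*w)}s\le N(U(s))\,\nw ws$\,,
\item[\rm(iii)] $\nw{G_t*w}t\le C_0\,R(t)^{M-1}\,\nw w0$ if $\int_{\R^2}w\,dx=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By the Cauchy-Schwarz inequality,
\[
|\nabla G_{t-s}*H|^2\le\big(G_{t-s}*U(s)\big)\,\bigg(\frac{|\nabla G_{t-s}|^2}{G_{t-s}}*\frac{|H|^2}{U(s)}\bigg)\,.
\]
Bound the first factor by Lemma~\ref{Lem:super}, divide by $U(t)$, integrate, and use \eqref{heat}.

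\smallskip
(ii) In the same way, $|K*w|^2\le N(U)\,\big(|K|*(w^2/U)\big)$ with $U=U(s)$. Multiply by $U$, integrate, and use Fubini's theorem.

\smallskip
(iii) The inequality $|G_t*w|^2\le(G_t*n_\infty)\,\big(G_t*(w^2/n_\infty)\big)$ and Lemma~\ref{Lem:super} give $\nw{G_t*w}t\le R(t)^M\nw w0$, which is enough for $t\le2$. Let $t\ge2$. As $w$ has zero integral,
\[
|G_t*w(x)|^2=\Big|\int_{\R^2}\big(G_t(x-y)-G_t(x)\big)\,w(y)\,dy\Big|^2\le\nw w0^2\int_{\R^2}\big|G_t(x-y)-G_t(x)\big|^2\,n_\infty(y)\,dy\,.
\]
As $n_\infty$ is even, Lemma~\ref{Lem:super} also gives, with $\kappa:=\int e^{-|y|^2/8}\,n_\infty\,dy>0$,
\[
R(t)^{2M}\,U(t,x)\ge G_t*n_\infty(x)=G_t(x)\int_{\R^2}\cosh\Big(\frac{x\cdot y}{2t}\Big)\,e^{-|y|^2/(4t)}\,n_\infty(y)\,dy\ge\kappa\,G_t(x)\,.
\]
Completing the square and using the convexity of the exponential, we have
\[
\int_{\R^2}\frac{|G_t(x-y)-G_t(x)|^2}{G_t(x)}\,dx=e^{|y|^2/(2t)}-1\le\frac2t\,e^{|y|^2/4}\,.
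\]
Altogether, $\nw{G_t*w}t^2\le\frac2{\kappa t}\,R(t)^{2M}\,\nw w0^2\int e^{|y|^2/4}\,n_\infty\,dy$. The last integral is finite, and $2/t\le5/R(t)^2$.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{Sec:Proof}

Since $n_\infty$ is bounded, $n_0\in L^2(\R^2)$, and Proposition~\ref{Prop:WP} gives everything except the rate. Let $w_0=n_0-n_\infty$, which has zero integral and finite norm $\nw{w_0}0$. For $u\in X$, define
\[
\psi(u):=\sup_{t>0}\,R(t)^\delta\,\nw{u(t)-U(t)}t\in[0,\infty]\,.
\]
By Proposition~\ref{Prop:WP} applied to the datum $n_\infty$,
\[
\Phi u(t)-U(t)=G_t*w_0-\int_0^t\nabla G_{t-s}*\big(F[u(s)]-F[U(s)]\big)\,ds\,.
\]
Identity \eqref{split} with $\tilde u=U$ and Lemma~\ref{Lem:CS}\,(ii) give, at time $s$,
\[
\nw{F[u]-F[U]}s\le\big(N(u)+N(U)\big)\,\nw{u-U}s\le\frac{4M}{\sqrt s}\,R(s)^{-\delta}\,\psi(u)\,.
\]
We now apply (i) and (iii) of Lemma~\ref{Lem:CS}. As $\delta+M=1-16M$, we obtain
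\[
R(t)^\delta\,\nw{\Phi u(t)-U(t)}t\le C_0\,\nw{w_0}0+4M\,\psi(u)\int_0^t\Big(\frac{R(t)}{R(s)}\Big)^{1-16M}\frac{ds}{\sqrt{s\,(t-s)}}\,.
\]
Because $R(t)/R(s)\le\sqrt{t/s}$ and $\sigma^{1-8M}+\sqrt{1-\sigma}\ge1$ on $(0,1)$, the integral is at most
\[
\int_0^1\frac{d\sigma}{\sigma^{1-8M}\sqrt{1-\sigma}}\le\int_0^1\Big(\frac1{\sigma^{1-8M}}+\frac1{\sqrt{1-\sigma}}\Big)\,d\sigma=\frac1{8M}+2\,.
\]
Finally $4M\,\big(\frac1{8M}+2\big)=\frac12+8M\le\frac34$, so that
\[
\psi(\Phi u)\le C_0\,\nw{w_0}0+\tfrac34\,\psi(u)\qquad\forall\,u\in X\,.
\]
We have $U\in X$ and $\psi(U)=0$, hence $\psi(\Phi^kU)\le4\,C_0\nw{w_0}0$ for all $k$. These iterates converge in $X$ to the solution $u$. By Fatou's lemma, for every $t>0$,
\[
\int_{\R^2}|n(\log R(t))-n_\infty|^2\,\frac{dx}{n_\infty}=\nw{u(t)-U(t)}t^2\le16\,C_0^2\,R(t)^{-2\delta}\,\nw{w_0}0^2\,.
\]
This is the estimate of Theorem~\ref{Main} at the rescaled time $\log R(t)$.\qed

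\begin{remark}
The limiting exponent $2$ cannot be improved. Indeed $\int x\,n(t)\,dx=e^{-t}\int x\,n_0\,dx$, while
\[
\Big|\int_{\R^2}x\,n(t)\,dx\Big|^2\le\int_{\R^2}|x|^2\,n_\infty\,dx\int_{\R^2}|n(t)-n_\infty|^2\,\frac{dx}{n_\infty}\,.
\]
The numbers $1/32$ and $17$ were chosen to keep the computations short. The argument treats the drift as a perturbation of the heat flow, so it does not give the range $M<8\pi$ of \cite{CD,EM}.
\end{remark}

\end{document}
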